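\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\bbR{{\mathbb R}}
\def\bbS{{\mathbb S}}
\def\dv{\operatorname{div}}
\def\Lip{{\rm Lip}}
\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\bn{{\bf n}}
\def\bx{{\bf x}}
\def\tn#1{|\!|\!|#1|\!|\!|}

\title[Hele-Shaw flow with an arbitrary injection rate]{Stability and sharp decay for the Hele-Shaw flow with an arbitrary injection rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-phase Hele-Shaw problem with surface tension and a point source in $\bbR^n$, $n\ge2$. We prove that the expanding sphere is asymptotically stable for every locally integrable injection rate $\mu\ge0$. The smallness threshold is independent of $\mu$ and is measured in a scale-critical norm, and the decay estimate is optimal for every $\mu$. If $\mu$ is bounded near the initial time, smallness in the Lipschitz norm suffices. If the initial injection is fast, no smallness is needed: every smooth, strictly star-shaped domain gives a global solution. We also determine the threshold for stability under time-dependent suction.
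\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{The problem statement}
Let $\Omega(t)\subset\bbR^n$, $n\ge2$, be a bounded domain containing the origin. Its boundary $\Gamma(t)$ has outward normal $\bn$, normal velocity $V$, and mean curvature $H$ (the sum of the principal curvatures). The Hele-Shaw flow with injection rate $\mu\in L^1_{\rm loc}$ is
\begin{subequations}\label{HS}
\begin{alignat}{2}
-\Delta p&=\mu(t)\delta\qquad&&\text{in }\Omega(t),\\
p&=H&&\text{on }\Gamma(t),\\
V&=-\partial_\bn p&&\text{on }\Gamma(t),\\
\Omega(0)&=\Omega_0.
\end{alignat}
\end{subequations}
If $\Omega(t)$ is a solution, then so is
\begin{equation}\label{scaling}
R^{-1}\Omega(t_1+R^3t),\quad\text{with rate }R^{3-n}\mu(t_1+R^3t),
\end{equation}
so we always assume that $|\Omega_0|=|B_1|$. Green's formula and $\int_\Gamma H\bn=0$ give
\begin{equation}\label{conserved}
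\frac d{dt}|\Omega(t)|=\mu,\qquad \frac d{dt}\int_{\Omega(t)}x\,dx=0.
\end{equation}
Thus, if $z_0$ is the center of mass of $\Omega_0$, then $\Omega(t)$ has volume $|B_1|\rho^n$ and center of mass $z$, where
\[
\rho(t)^n=1+|B_1|^{-1}\int_0^t\mu,\qquad z(t)=z_0\,\rho(t)^{-n}.
\]
For a function $u$ on $\bbS=\bbS^{n-1}$ let $D_u=\{r\omega:\omega\in\bbS,\ 0\le r<e^{u(\omega)}\}$. We describe the fluid region by
\begin{equation}\label{ansatz}
\Omega(t)=z(t)+\rho(t)D_{u(t)},\qquad u(0)=u_0 .
\end{equation}
We ask for which $\mu$ and $\Omega_0$ the solution is global, and how fast $u$ tends to zero.

\subsection{Some prior results}
For $\mu=0$, the stability of circles and spheres in this and related models goes back to Constantin \& Pugh \cite{CP}, Chen \cite{Ch}, and Escher \& Simonett \cite{ES}. In the plane, Matioc \& Walker \cite{MW} treat data in $H^s$ for $s>3/2$. For constant $\mu>0$, global solutions near the ball were obtained by Prokert \cite{Pr} and Vondenhoff \cite{V1,V2}. Vondenhoff also proved that, in three dimensions, slow constant suction from the center of mass removes all the fluid.

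Time-dependent rates were studied by Cheng, Coutand \& Shkoller \cite{CCS}; we quote the arXiv version. They take $n=2$ and data small in $H^K$, $K\ge6$, and estimate the radial distance $h$ from $\Gamma(t)$ to $\partial B(0,\rho(t))$ in two regimes. Put $\tau(t)=\int_0^t\rho^{-3}$.
\begin{itemize}
\item If $\rho\le C(1+t)^{1/3}$, $z_0=0$, and $\rho',\rho''$ obey suitable bounds, then $\|h\|_{H^{2.5}}\le C\rho^{-2}e^{-6\beta\tau}$ with $\beta<7/8$.
\item If $\rho$ grows at least like $t^\alpha$ with $\alpha>3/8$, $\rho'\le C\rho/(1+t)$, and either $\rho$ is concave or $\log\rho'$ has small variation, then $\|h\|_{H^{2.5}}\le C\rho^{-2}\sqrt{1+t}$. Here $K\to\infty$ as the growth exponent decreases to $3/8$.
\end{itemize}

Critical data have been reached for two-phase Muskat bubbles without a source. Gancedo, Garc\'ia-Ju\'arez, Patel \& Strain \cite{GGPS} use Wiener spaces in the plane. With Haziot \cite{GGHPS}, they treat small Lipschitz data in three dimensions for equal viscosities. For injection without surface tension, large star-shaped data were studied by Gustafsson, Prokhorov \& Vasil'ev \cite{GPV}, Choi, Jerison \& Kim \cite{CJK}, and Liang \cite{Li}. We know of no earlier global result for \eqref{HS} with critical data, or with injection and data far from a ball.

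\subsection{Statement of main results}
Give $\bbS$ its normalized measure. Let $\Pi_k$ be the projection onto the space $\mathcal H_k$ of spherical harmonics of degree $k$, and let $d_k=\dim\mathcal H_k$. The space $A^s$ is defined by the norm
\[
\|f\|_s=\sum_{k\ge0}(1+k)^s[f]_k,\qquad [f]_k=\sqrt{d_k}\,\|\Pi_kf\|_{L^2}.
\]
For $n=2$ this is equivalent to the usual Wiener norm. The space $A^1\subset C^1$ scales like the Lipschitz class, so it is critical for \eqref{HS}. Since $d_k\le C(1+k)^{n-2}$, we have $H^{s'}\subset A^s$ for $s'>s+(n-1)/2$. In Theorems \ref{T1}, \ref{T2} and \ref{T5}, a solution is a function $u\in C([0,T);A^1)$, absolutely continuous in time, with $\|u\|_4+|\mu|\|u\|_2\in L^1_{\rm loc}([0,T))$, for which \eqref{HS} holds at almost every time.

The decay is described by
\[
E(t)=\frac{e^{-2(n+1)\tau(t)}}{\rho(t)^{n+2}},\quad
I(t)=\int_0^t e^{2(n+1)\tau}\frac{\rho'}{\rho^{n+1}}\,ds,\quad
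M(t)=\|u_0\|_1+|z_0|^2I(t).
\]
For every $\mu\ge0$ we have $E\to0$, since $\tau\to\infty$ if $\rho$ is bounded. Also $EI\le\rho^{-n-2}/n$, and $EI\to0$ by dominated convergence.

\begin{theorem}[Stability for every injection rate]\label{T1}
There are $\epsilon,C>0$, depending only on $n$, with the following property. If $\mu\ge0$ is locally integrable and $\|u_0\|_1+|z_0|\le\epsilon$, then \eqref{HS} has a unique global solution. The surface $\Gamma(t)$ is real analytic for $t>0$, and
\begin{equation}\label{decay}
\|u(t)\|_1\le CE(t)M(t)\qquad\forall\,t\ge0 .
\end{equation}
Moreover, $\|u(t)\|_{C^k}\le C_kE(t)M(t)$ for every $k$ as soon as $E(t)\le1/e$.
\end{theorem}

\begin{theorem}[The leading term]\label{T2}
In Theorem \ref{T1}, let $Z(\omega)=\frac{n+2}2\big(n(z_0\cdot\omega)^2-|z_0|^2\big)$. Then
\begin{equation}\label{twosided}
\big\|E(t)^{-1}\Pi_2u(t)-\Pi_2u_0-I(t)Z\big\|_1\le C(\|u_0\|_1+|z_0|)M(t)\qquad\forall\,t\ge0.
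\end{equation}
If $M$ is bounded, then $u/E$ converges in $A^1$ to an element of $\mathcal H_2$. If $M$ and $\rho$ are unbounded, then $u/(EI)\to Z$ in $A^1$.
\end{theorem}

\begin{remark}
Both terms in \eqref{decay} are optimal for every $\mu$. Indeed, \eqref{twosided} gives the reverse inequality at all times for a slightly displaced ball, and also for a nearly spherical ellipsoid centered at the origin.

For $n=2$, Theorem \ref{T1} covers the data of \cite{CCS}, because a $C^2$-small graph about the origin is a $C^2$-small graph about its center of mass. For large $t$ it gives, in every $C^k$,
\[
h=\rho^{-2}z_0\cdot\omega+O(\rho^{-3}),\qquad\text{and}\qquad h=O(\rho^{-3}e^{-6\tau})\ \text{ if }z_0=0 .
\]
The condition $z_0=0$ for slow injection is therefore not needed for stability, but it does affect the rate. If $z_0\ne0$ and $\rho=(1+t)^\alpha$ with $0<\alpha<1/3$, then $u\sim\frac16\rho^{-4}\rho'Z$ decays only algebraically.
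\end{remark}

In the next two theorems the initial domain is a radial graph about the source. We say that a solution \emph{is stable from time $t_1$} if its rescaling \eqref{scaling} with $R=\rho(t_1)$ is one of the solutions of Theorem \ref{T1}. In that case $\|u(t)\|_{C^k}\le C_kE(t)(1+|z_0|^2I(t))$ for large $t$, and Theorem \ref{T2} applies to the rescaled solution.

\begin{theorem}[Lipschitz data]\label{T3}
Let $\mu\ge0$ be locally integrable, with $\mu\le\bar\mu$ on $[0,1]$. There is $\epsilon=\epsilon(n,\bar\mu)>0$ such that, if $\Omega_0=D_{w_0}$ and $\|w_0\|_{\Lip}\le\epsilon$, then \eqref{HS} has a global solution that is classical for $t>0$ and stable from some time $t_1\le1$. It is unique among radial graphs that are continuous in $C^{n+4}$ for $t>0$ and initially satisfy the bound of Proposition \ref{P:lip}.
\end{theorem}

\begin{theorem}[Large data and fast initial injection]\label{T4}
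Let $\Omega_0=D_{w_0}$ with $w_0\in C^\infty(\bbS)$ of any size. There are $R>1$ and $t_*>0$, depending only on $\Omega_0$, such that for every locally integrable $\mu\ge0$ with $\rho(t_*)\ge R$, problem \eqref{HS} has a global classical solution. It remains star-shaped about the origin, is stable from some time $t_1\le t_*$, and is unique among radial graphs that are continuous in $H^{2n+5}$.
\end{theorem}

Theorem \ref{T4} covers all constant rates $\mu\ge\mu_0(\Omega_0)$. After a change of time scale, it also covers any fixed $\mu\ge0$ with $\int_0^\infty\mu=\infty$, provided that the surface tension coefficient is small.

\begin{theorem}[Distant sources and suction]\label{T5}
Let $\theta_*=2(n+1)/(n+2)$.
\begin{enumerate}
\item For every $\sigma<1$, the conclusions of Theorem \ref{T1} hold if $|z_0|\le\sigma$, $\|u_0\|_1\le\epsilon$ and $0\le\mu\le\epsilon$. The constants now depend on $\sigma$.
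\item Let $z_0=0$ and $0\le\theta<\theta_*$. Let $\mu$ have arbitrary sign, with $\rho>0$ and $\rho^2\rho'\ge-\theta$ on $[0,T)$. If $\|u_0\|_1\le\epsilon(n,\theta)$, then there is a unique solution on $[0,T)$, and $\|u\|_1\le CE\|u_0\|_1$. Here $E\to0$ as $t\to T$ if $T=\infty$ or $\rho\to0$.
\item If $z_0=0$ and $\rho^2\rho'\equiv-\theta$ with $\theta>\theta_*$, then there are $r_0>0$ and arbitrarily small data for which no solution satisfies $\|u\|_1\le r_0$ until the extinction time.
\end{enumerate}
\end{theorem}

For $n=3$ and constant suction, the condition in (2) is $|\mu|<32\pi/5$; this is the setting of \cite{V1}.

\begin{remark}
Theorem \ref{T4} is false without a condition on $\mu$. Take a nearly spherical ellipsoid that contains the origin and has $|z_0|>1$. With $\mu=0$ the problem is translation invariant, so by Theorem \ref{T1} the drop converges to $B(z_0,1)$. Hence, if $\mu$ vanishes for long enough, the boundary crosses the source.

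Two questions are not settled here. We do not treat large data at intermediate injection rates, and we do not know whether $\epsilon$ in Theorem \ref{T3} can be chosen independently of $\bar\mu$.
\end{remark}

\subsection{Outline}
In Section \ref{S:eq} we write \eqref{HS} as $u_t=aF+bK$, where $F$ comes from surface tension, $K$ comes from the source, and only the scalars $a,b$ involve $\mu$. Rescaling by $\rho$ is the device of \cite{V1,V2}. We follow the center of mass as well, and use a norm in which both terms are dissipative, so that the ratio $b/a$ plays no role. This is done in Sections \ref{S:norm}--\ref{S:decay}, which adapt Wiener-algebra energy estimates of the kind used in \cite{GGPS} to the sphere. Section \ref{S:lip} treats Lipschitz data with time-weighted norms, as in \cite{KL,GGHPS}. Section \ref{S:large} compares the solution with the flow without surface tension; see \cite{FN} for the corresponding local-in-time limit for graphs. Section \ref{S:final} completes the proofs.

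\section{The evolution equation on the sphere}\label{S:eq}
\subsection{The moving frame}
On functions of $\omega$, the symbols $\nabla,\dv,\Delta$ denote the operators of $\bbS$. Put $\bx=e^u\omega$ and $W=(1+|\nabla u|^2)^{1/2}$. The normal and mean curvature of $\partial D_u$ are
\[
\bn=\frac{\omega-\nabla u}W,\qquad H(u)=e^{-u}\Big(\frac{n-1}W-\dv\frac{\nabla u}W\Big).
\]
Let $\phi$ be harmonic in $D_u$ with $\phi(\bx)=f(\omega)$. In the coordinates $x=e^y\omega$, the Dirichlet--Neumann operator is
\[
\G(u)f=e^uW\partial_\bn\phi=(\phi_y-\nabla u\cdot\nabla_\omega\phi)\big|_{y=u}.
\]

Let $z_0$ be any point for the moment, and define
\[
a=\rho^{-3},\qquad b=\rho'/\rho,\qquad c=z/\rho=z_0\rho^{-n-1}.
\]
Under \eqref{ansatz} the source corresponds to the point $-c\in D_u$. Since $\mu=|\bbS|\rho^{n-1}\rho'$, we have $p(z+\rho x)=\rho^{-1}\phi(x)+\rho\rho'P(x)$. Here $\phi$ is the harmonic extension of $H(u)$, and $P$ is $|\bbS|$ times the Green function of $D_u$ with pole $-c$. Let $\Psi$ satisfy $\nabla\Psi=-x/|x|^n$ and $\Psi|_\bbS=0$, so that $P-\Psi(\cdot+c)$ is harmonic. Since $V=(-n\rho'c+\rho'\bx+\rho u_t\bx)\cdot\bn$, problem \eqref{HS} is equivalent to
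\begin{equation}\label{eq}
u_t=aF(u)+bK(u,c),
\end{equation}
where
\begin{align*}
F(u)&=-e^{-2u}\G(u)H(u),\\
K(u,c)&=e^{-u}W(nc-\nabla P)\cdot\bn-1\\
&=e^{-u}(\omega-\nabla u)\cdot\Big(nc+\frac{\bx+c}{|\bx+c|^n}\Big)+e^{-2u}\G(u)\Psi(\bx+c)-1 .
\end{align*}
We abbreviate $K(u)=K(u,0)=e^{-nu}-1+e^{-2u}\G(u)\Psi(\bx)$.

\subsection{Linearization about the sphere}
On $\mathcal H_k$ we have $\G(0)=k$ and $H'(0)=(k-1)(k+n-1)$. Hence $F'(0)=-k(k-1)(k+n-1)$ and $K'(0)=-(k+n)$ there, and \eqref{eq} becomes
\begin{equation}\label{modes}
\partial_t\Pi_ku+\lambda_k\Pi_ku=\Pi_k\big(bg(c)+\N(u)\big),
\end{equation}
with
\begin{gather*}
\lambda_k=(k+n)(\theta_ka+b),\qquad\theta_k=\frac{k(k-1)(k+n-1)}{k+n},\qquad g(c)=K(0,c),\\
\N(u)=a\big(F(u)-F'(0)u\big)+b\big(K(u,c)-K(0,c)-K'(0)u\big).
\end{gather*}
Note that $\theta_2=\theta_*$. We write $\lambda=\lambda_2$, so that $E(t)=\exp(-\int_0^t\lambda)$.

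For $n=2$, the $k$-th mode of $\rho u$ is damped at the rate $k(k^2-1)a+(k+1)b$. The arXiv version of \cite{CCS} has $kb$ in place of $(k+1)b$. The extra term comes from the variation of the source velocity across the perturbed boundary, and for $k=1$ it is forced by \eqref{conserved}.

Let $Z_k(x,\omega)$ be the kernel of $\Pi_k$, extended to be homogeneous of degree $k$ in $x$. For $u=0$, the function $-\partial_\bn P$ is the Poisson kernel $\sum_kZ_k(-c,\omega)$. Its first two terms are $1-nc\cdot\omega$, so
\begin{equation}\label{g}
g(c)=\sum_{k\ge2}Z_k(-c,\cdot),\qquad[g(c)]_k=d_k|c|^k\ \ (k\ge2),\qquad b\,\Pi_2g(c)=EI'Z .
\end{equation}

\subsection{Pull-back to a fixed domain}\label{S:pull}
The following representation is used in Sections \ref{S:lip} and \ref{S:large}. Let $v$ be smooth, and regard $w$ and $f$ as functions on $\partial D_v$. Let $\tilde w$ be a linear extension of $w$ to $D_v$, and let $\tilde f$ be the harmonic extension of $f$. If $\tilde w$ is real and small in $C^1$, then $x\mapsto e^{\tilde w(x)}x$ maps $D_v$ diffeomorphically onto $D_{v+w}$. The harmonic function in $D_{v+w}$ with boundary values $f$ pulls back to the solution of
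\begin{equation}\label{pull}
\dv\big(({\rm Id}+B)\nabla\phi\big)=0\ \text{ in }D_v,\qquad\phi=f\ \text{ on }\partial D_v.
\end{equation}
The matrix $B$ is an analytic function of $(x,\tilde w,\nabla\tilde w)$ that vanishes with $(\tilde w,\nabla\tilde w)$. The function $\G(v+w)f$ is a linear combination of the boundary values of $\nabla\phi$, with coefficients smooth in $x$ and analytic in $(\tilde w,\nabla\tilde w)$. With $\mathcal S=-\nabla\Delta_{\rm Dir}^{-1}\dv$,
\begin{equation}\label{neumann}
\nabla\phi=\sum_{j\ge0}(\mathcal SB)^j\nabla\tilde f .
\end{equation}
These formulas also define $\G(v+w)$ for complex $w$. Series of this type are standard; see \cite{BJL} for nearly spherical domains in Sobolev spaces.

\section{The norms and the basic assumptions}\label{S:norm}
\subsection{The Wiener algebra of the sphere}
The next lemma is a special case of Eymard's theorem on the Fourier algebra of a group \cite{Ey}. We include a direct proof.

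\begin{lemma}\label{L:alg}
If $f\in\mathcal H_j$ and $g\in\mathcal H_k$, then $\sum_l[fg]_l\le[f]_j[g]_k$.
\end{lemma}
\begin{proof}
Let $T:\mathcal H_j\otimes\mathcal H_k\to L^2(\bbS)$ be multiplication. The kernel of $TT^*$ is $Z_jZ_k$, a function of $\omega\cdot\omega'$. By the Funk--Hecke formula, $TT^*=\sum_l\beta_l\Pi_l$ with $\beta_l\ge0$, and taking traces gives $\sum_l\beta_ld_l=d_jd_k$. If $\beta_l=0$ then $\Pi_lT=0$, and $\sum_{\beta_l>0}\beta_l^{-1/2}\Pi_lT$ is a partial isometry. By the Cauchy--Schwarz inequality,
\[
\sum_l\sqrt{d_l}\,\|\Pi_l(fg)\|_{L^2}\le\Big(\sum_l\beta_ld_l\Big)^{1/2}\|f\|_{L^2}\|g\|_{L^2}.\qedhere
\]
\end{proof}

For $\nu\ge0$ let $\|f\|_{s,\nu}=\sum_k(1+k)^se^{\nu k}[f]_k$. In the lemma, $fg$ has degree at most $j+k$. Hence $\|\cdot\|_{0,\nu}$ is submultiplicative and, for $s\ge1$,
\begin{equation}\label{product}
\|f_1\cdots f_j\|_{s,\nu}\le j^{s-1}\sum_i\|f_i\|_{s,\nu}\prod_{l\ne i}\|f_l\|_{0,\nu}.
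\end{equation}
Consequently, if $\Phi$ is holomorphic in the unit disc and $\|f\|_{0,\nu}\le\sigma'<1$, then
\begin{equation}\label{compose}
\|\Phi(f)-\Phi(0)\|_{s,\nu}\le C(\Phi,s,\sigma')\|f\|_{s,\nu}.
\end{equation}
By H\"older's inequality, $\|f\|_{s,\nu}$ is log-convex in $s$.

Let $L_\alpha$ run over the vector fields $x_i\partial_j-x_j\partial_i$, $i<j$. They act on $\mathcal H_k$ with norm at most $\sqrt{k(k+n-2)}$, and
\[
\nabla f\cdot\nabla g=\sum_\alpha L_\alpha f\,L_\alpha g,\qquad\dv(f\nabla g)=\sum_\alpha L_\alpha(fL_\alpha g).
\]
The Cartesian components of $\nabla f$ are combinations of the $L_\alpha f$ with coefficients linear in $\omega$.

\subsection{The basic assumptions}
Fix $\sigma\in(0,1)$ and $\theta\in[0,\theta_*)$. In Sections \ref{S:apriori} and \ref{S:decay}, except in Section \ref{S:unstable}, we assume that
\begin{equation}\label{basic}
b\ge-\theta a,\quad |z_0|\le\sigma,\quad (b\ge0\text{ or }z_0=0),\quad|b||c|\le\epsilon\lambda,\quad\|u_0\|_1\le\epsilon .
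\end{equation}
In these sections $C$ and $\gamma$ are positive constants that depend only on $n,\sigma,\theta$. It follows from \eqref{basic} that
\[
|c|\le\sigma,\qquad\int|b||c|\,dt\le|z_0|,\qquad|b||c|^2=EM',
\]
and that $M$ is nondecreasing. Let $\Lambda_k=(1+k)^3a+(1+k)|b|$. Since $\theta_k$ increases for $k\ge2$ and $\theta<\theta_2$,
\begin{equation}\label{eigen}
\begin{gathered}
\gamma\Lambda_k\le\lambda_k\le C\Lambda_k\quad\text{and}\quad\lambda_k\ge\frac{k+n}{n+2}\lambda\qquad(k\ge2),\\
|\lambda_k|+\Lambda_k\le C\lambda\qquad(k\le2).
\end{gathered}
\end{equation}
The dissipation is $\D_\nu(u)=a\|u\|_{4,\nu}+|b|\|u\|_{2,\nu}$, and $\D=\D_0$.

\section{A priori estimates}\label{S:apriori}
In Sections \ref{S:DN} and \ref{S:N} functions are complex valued. All estimates hold uniformly for $0\le\nu\le\nu_*$, with $\nu_*=\nu_*(\sigma)>0$ small, and we omit the index $\nu$.

\subsection{Estimates of $\G(u)$}\label{S:DN}
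\begin{lemma}\label{L:DN}
There is $r>0$ such that $\G(u)f$ extends holomorphically to $u,f\in A^2$ with $\|u\|_1<r$, and
\[
\|\G(u)f\|_0\le C\|f\|_1,\qquad\|\G(u)f\|_1\le C\big(\|f\|_2+\|u\|_2\|f\|_1\big).
\]
\end{lemma}
\begin{proof}
First let $u$ and $f$ be real and smooth, and let $\phi$ be the harmonic extension of $f$. Put $\varphi(\eta,\omega)=\phi(e^{\eta+u(\omega)}\omega)$ for $\eta\le0$. Then
\[
\varphi_{\eta\eta}+(n-2)\varphi_\eta+\Delta\varphi=\partial_\eta g^0+\sum_\alpha L_\alpha g^\alpha,\qquad\G(u)f=(\varphi_\eta-g^0)\big|_{\eta=0},
\]
where $g^0=\nabla u\cdot\nabla\varphi-|\nabla u|^2\varphi_\eta$ and $g^\alpha=\varphi_\eta L_\alpha u$. Let a subscript $k$ denote $\Pi_k$, and set $k'=k+n-2$ and $\chi_k=\partial_\eta\varphi_k-k\varphi_k-g^0_k$. Since $\phi$ is smooth at the origin, $\chi_k\to0$ as $\eta\to-\infty$. The operator on the left factors on $\mathcal H_k$ as $(\partial_\eta+k')(\partial_\eta-k)$, so
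\begin{align*}
\chi_k(\eta)&=\int_{-\infty}^\eta e^{-k'(\eta-\eta')}\Big(\sum_\alpha L_\alpha g^\alpha_k-k'g^0_k\Big)d\eta',\\
\varphi_k(\eta)&=e^{k\eta}f_k-\int_\eta^0e^{k(\eta-\eta')}(\chi_k+g^0_k)\,d\eta' .
\end{align*}
The first integrand vanishes if $k'=0$.

For a function $g(\eta,\omega)$ define
\[
[g]_k=\inf\Big\{\sum_i\|\psi_i\|_\infty[h_i]_k:\ g_k=\sum_i\psi_i(\eta)h_i(\omega),\ \psi_i\in C_b((-\infty,0]),\ h_i\in\mathcal H_k\Big\},
\]
and define $\|g\|_s$ from these numbers as before. Applying Lemma \ref{L:alg} to each $h_i$ shows that \eqref{product} holds for the product of $g$ with a function of $\omega$. Also, $\|g(0,\cdot)\|_s\le\|g\|_s$.

The two integrals above act on the $\psi_i$ with norms at most $1/k'$ and $1/k$. For $k=0$ the second integral is not needed, because $\partial_\eta\varphi_0=\chi_0+g^0_0$ and $L_\alpha\varphi_0=0$. Hence $\Theta=(\varphi_\eta,L_\alpha\varphi)$ satisfies
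\[
\Theta=\mathcal Ef+\mathcal T\mathcal B(u)\Theta,\qquad\|\mathcal Ef\|_s\le C\|f\|_{s+1},\quad\|\mathcal Tg\|_s\le C\|g\|_s .
\]
Here $\mathcal E$ and $\mathcal T$ are linear and independent of $u$, and the entries of the matrix $\mathcal B(u)$ are linear or quadratic in the $L_\alpha u$. The norms of $\Theta$ are finite since $\varphi$ is smooth in $\omega$, uniformly in $\eta$. Thus $\Theta=\sum_j(\mathcal T\mathcal B(u))^j\mathcal Ef$ if $r$ is small. The $j$-th term is bounded in $\|\cdot\|_0$ by $C(Cr)^j\|f\|_1$, and in $\|\cdot\|_1$ by
\[
C(Cr)^j\|f\|_2+Cj(Cr)^{j-1}\|u\|_2\|f\|_1.
\]
These bounds also hold for complex $u$. The series therefore gives the extension and the estimates. By density it represents $\G(u)f$ for all real $u,f\in A^2$ with $\|u\|_1<r$.
\end{proof}

\subsection{Estimates of $\N(u)$}\label{S:N}
We shall use the following form of Cauchy's estimate. If $\Phi$ is holomorphic on $|\zeta|\le R$ with $R\ge3/2$, takes values in a Banach space, and is bounded by $S$, then
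\begin{equation}\label{cauchy}
\|\Phi(1)-\Phi(0)\|\le CS/R,\qquad\|\Phi(1)-\Phi(0)-\Phi'(0)\|\le CS/R^2 .
\end{equation}

\begin{lemma}\label{L:N}
There is $r>0$ such that, for $\|u\|_1<r$,
\begin{equation}\label{N1}
\|\N(u)\|_1\le C\|u\|_1\D(u)+C|b||c|\|u\|_2 .
\end{equation}
If $\|u\|_1,\|v\|_1\le\beta$ and $\epsilon\le\beta<r/2$, then
\begin{equation}\label{N2}
\|\N(u)-\N(v)\|_1\le C\beta\,\D(u-v)+C\|u-v\|_1\big(\D(u)+\D(v)\big).
\end{equation}
\end{lemma}
\begin{proof}
We decrease $r$ as needed. By \eqref{product}, \eqref{compose} and interpolation, $\|H(u)-(n-1)\|_s\le C\|u\|_{s+2}$ for $s=1,2$. Since $\G(u)1=0$ and $\|u\|_2\|u\|_3\le\|u\|_1\|u\|_4$, Lemma \ref{L:DN} gives $\|F(u)\|_1\le C\|u\|_4$. Apply \eqref{cauchy} to $F(\zeta u)$, with $R$ comparable to $r/\|u\|_1$. This gives
\[
\|F(u)-F'(0)u\|_1\le C\|u\|_1\|u\|_4 .
\]

Next, let $c$ be real with $|c|\le\sigma$, or complex with $|c|<r$. Write
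\[
|\bx+c|^2=(1+c\cdot c)(1+\xi),\qquad\xi=\frac{e^{2u}-1+2e^uc\cdot\omega}{1+c\cdot c}.
\]
We have $\|c\cdot\omega\|_0=e^\nu|c|$ and $2\sigma/(1+\sigma^2)<1$. So $\|\xi\|_0\le\sigma'<1$ when $r$ and $\nu_*$ are small. By \eqref{compose} and Lemma \ref{L:DN}, $K$ is holomorphic in $u$, jointly holomorphic in $(u,c)$ for $|c|<r$, and $\|K(u,c)\|_1\le C(1+\|u\|_2)$. The first inequality in \eqref{cauchy} gives
\[
\|K(u,c)-K(0,c)\|_1\le C\|u\|_2 .
\]
We claim that
\[
\|K(u,c)-K(0,c)-K'(0)u\|_1\le C(\|u\|_1+|c|)\|u\|_2 .
\]
If $\|u\|_1+|c|\ge r/4$, this follows from the preceding bound. Otherwise, apply \eqref{cauchy} to $K(\zeta u,\zeta c)-K(0,\zeta c)$ with $R=r/(2\|u\|_1+2|c|)$. This proves \eqref{N1}.

By \eqref{basic}, the right side of \eqref{N1} is at most $C(\|u\|_1+\epsilon)\D(u)$. Cauchy's estimate for $\N(u+\zeta w)$ on $|\zeta|\le\beta/\|w\|_1$ then yields
\[
\|\N'(u)w\|_1\le C\big(\beta\D(w)+\|w\|_1\D(u)\big).
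\]
Integrating along the segment from $v$ to $u$ gives \eqref{N2}.
\end{proof}

\subsection{Local existence and smoothing}
\begin{lemma}\label{L:local}
There are $\epsilon_1,\gamma_1>0$ with the following property. Suppose that $\epsilon\le\epsilon_1$, $\int_{t_0}^{t_1}\lambda\le1$ and $\|u(t_0)\|_1\le\epsilon_1$. Then \eqref{eq} has a unique solution on $[t_0,t_1]$. With $\nu(t)=\gamma_1\int_{t_0}^t\lambda$, it satisfies
\[
\tn u:=\sup_{[t_0,t_1]}\|u(t)\|_{1,\nu(t)}+\int_{t_0}^{t_1}\D_{\nu(t)}(u)\,dt\le C\Big(\|u(t_0)\|_1+\int_{t_0}^{t_1}|b||c|^2dt\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eigen} we can choose $\gamma_1\le\nu_*$ so that $\lambda_k-k\nu'\ge\gamma\Lambda_k-C\lambda$ for all $k\ge0$. If $\partial_t\Pi_kv+\lambda_k\Pi_kv=\Pi_kf$ for every $k$, then
\[
\frac d{dt}\big(e^{\nu k}[v]_k\big)+(\lambda_k-k\nu')e^{\nu k}[v]_k\le e^{\nu k}[f]_k .
\]
Summation and Gronwall's inequality give $\tn v\le C\big(\|v(t_0)\|_1+\int\|f\|_{1,\nu}\big)$.

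Take $f=bg(c)+\N(u)$. By \eqref{g}, $\|g(c)\|_{1,\nu}\le C|c|^2$, and $\int_{t_0}^{t_1}|b||c|^2\le\epsilon$. By \eqref{N2}, on the ball $\tn u\le\beta$ the map $u\mapsto v$ has Lipschitz constant $C\beta$. With $\beta$ a large multiple of $\epsilon_1$ and $\epsilon_1$ small, it is a contraction of this ball. Since $\N(0)=0$, the fixed point satisfies the stated bound.

Any other solution that agrees with this one at some time lies, for a short time afterwards, in a ball of comparable radius for the norm with $\nu\equiv0$. The same contraction estimate shows that the two solutions coincide.
\end{proof}

\section{Decay estimates}\label{S:decay}
\subsection{The mass and the center of mass}
In this section $z_0$ is the center of mass of $\Omega_0$. A small solution of \eqref{eq} defines a solution of \eqref{HS}, so \eqref{conserved} gives $\int_\bbS e^{nu}=1$ and $\int_\bbS e^{(n+1)u}\omega=0$. Expanding the exponentials, we obtain $[u]_0+[u]_1\le C\|u\|_\infty^2$. Define
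\[
\Y=\sum_{k\ge2}(1+k)[u]_k,\qquad\X=\sum_{k\ge3}\lambda_k(1+k)[u]_k .
\]
While $\|u\|_1$ is small,
\begin{equation}\label{slaved}
[u]_0+[u]_1\le C\Y^2,\qquad\|u\|_1\le2\Y,\qquad\D(u)\le C(\lambda\Y+\X).
\end{equation}
For $k\ge3$, \eqref{basic} and \eqref{eigen} give $|b||c|(1+k)\le C\min\{\epsilon,|c|\}\lambda_k$. Hence \eqref{N1} implies
\begin{equation}\label{N3}
\|\N(u)\|_1\le C\kappa\Y+C\big(\Y+\min\{\epsilon,|c|\}\big)\X,\qquad\kappa:=\lambda\Y+|b||c| .
\end{equation}

\subsection{The global estimate}
\begin{proposition}\label{P:decay}
If \eqref{basic} holds on $[0,T)$ and $\epsilon$ is small, then there is a unique solution on $[0,T)$, and
\begin{equation}\label{main}
\frac{\Y(t)}{E(t)}+\int_0^t\frac\X E\le CM(t),\qquad\int_0^T\kappa\le C(\|u_0\|_1+|z_0|).
\end{equation}
It is real analytic in $\omega$ for $t>0$, and $\|u(t)\|_{C^k}\le C_kE(t)M(t)$ once $E(t)\le1/e$.
\end{proposition}
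\begin{proof}
By \eqref{eigen}, $\lambda_k-\lambda\ge\lambda_k/(n+3)$ for $k\ge3$. Summing \eqref{modes} over $k\ge2$ gives
\[
\Y'+\lambda\Y+\frac\X{n+3}\le\|\N(u)\|_1+C|b||c|^2 .
\]
While $\|u\|_1$ is small, the last term of \eqref{N3} can be absorbed, so that
\begin{equation}\label{ode}
\Y'+\lambda\Y+\gamma\X\le C\kappa\Y+C|b||c|^2 .
\end{equation}
Since $\kappa\le(\Y+\epsilon)\lambda$, it follows that
\begin{equation}\label{ode2}
\Y'+\tfrac12\lambda\Y\le C|b||c|^2\le C\epsilon\lambda .
\end{equation}
Thus $\|u\|_1\le C_0\epsilon$, with $C_0$ independent of the time interval.

Now apply Lemma \ref{L:local} on consecutive intervals on which $\int\lambda\le1$. If $\|u\|_1\le C_0\epsilon$ at the start of an interval, then $\|u\|_1\le C(C_0+1)\epsilon$ on it. This is small enough for \eqref{ode2} to hold there, so the bound $C_0\epsilon$ is recovered. Every compact subset of $[0,T)$ is covered by finitely many such intervals, and the solution therefore exists on $[0,T)$.

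Integrating the first inequality in \eqref{ode2} gives $\int\lambda\Y\le C(\|u_0\|_1+|z_0|^2)$, and hence the bound on $\int\kappa$. Dividing \eqref{ode} by $E$ gives
\[
(\Y/E)'+\gamma\X/E\le C\kappa\,\Y/E+CM'.
\]
As $M$ is nondecreasing, \eqref{main} follows from Gronwall's inequality.

Analyticity holds because $\nu(t)>0$ for $t>t_0$ in Lemma \ref{L:local}. If $E(t)\le1/e$, apply that lemma from the time $t_0$ at which $E(t_0)=eE(t)$. This gives
\[
\|u(t)\|_{1,\gamma_1}\le C\Big(E(t_0)M(t_0)+\int_{t_0}^tEM'\Big)\le CE(t)M(t),
\]
and the left side controls every $C^k$ norm.
\end{proof}

\subsection{The leading term}\label{S:lead}
Assume the hypotheses of Theorem \ref{T1}. By \eqref{N3} and \eqref{main}, for $t\ge t_1\ge0$,
\begin{equation}\label{tail}
\int_{t_1}^t\frac{\|\N(u)\|_1}E\le C\eta(t_1)M(t),\qquad\eta(t_1)=\int_{t_1}^\infty\kappa+\sup_{t\ge t_1}(\Y+|c|).
\end{equation}
We have $\eta(0)\le C(\|u_0\|_1+|z_0|)$. If $\rho\to\infty$, then $\eta(t_1)\to0$ as $t_1\to\infty$. By \eqref{modes} and \eqref{g},
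\begin{equation}\label{mode2}
(\Pi_2u/E)'=I'Z+\Pi_2\N(u)/E ,
\end{equation}
and integration proves \eqref{twosided}. For $\Y_3=\sum_{k\ge3}(1+k)[u]_k$, \eqref{eigen} and \eqref{g} give
\begin{equation}\label{mode3}
(\Y_3/E)'+\frac\lambda{n+2}\,\Y_3/E\le\|\N(u)\|_1/E+C|c|M' .
\end{equation}

If $M$ is bounded, the right sides of \eqref{mode2} and \eqref{mode3} are integrable. Then $\Pi_2u/E$ converges, and $\Y_3/E\to0$ because $\int_0^\infty\lambda=\infty$. If $M$ and $\rho$ are unbounded, then $\int_0^t(\|\N(u)\|_1/E+|c|M')=o(M(t))$ by \eqref{tail}. Then $\Pi_2u/E=IZ+o(M)$ and $\Y_3/E=o(M)$. In both cases the modes of degree $0$ and $1$ are $O(\Y^2)=o(EM)$, by \eqref{slaved}. This gives the two limits in Theorem \ref{T2}.

\subsection{Strong suction}\label{S:unstable}
Let $z_0=0$ and $b=-\theta a$ with $\theta>\theta_*$. Then $\rho^3=1-3\theta t$, and $\tau\to\infty$ at extinction. We have $\lambda_k=a\ell_k$, where $\ell_k=(k+n)(\theta_k-\theta)$ and $\ell_2<0$. Choose $\vartheta\in(0,-\ell_2)$ different from all the $-\ell_k$. Let $\Xi=\sum_{k\ge2}\pm(1+k)[u]_k$, with the plus sign exactly when $\ell_k+\vartheta<0$. By \eqref{modes},
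\[
\Xi'\ge\vartheta a\,\Xi+a\sum_{k\ge2}|\ell_k+\vartheta|(1+k)[u]_k-\|\N(u)\|_1 .
\]
The estimate \eqref{N1} with $c=0$, and the first bound in \eqref{slaved}, did not use \eqref{basic}. While $\|u\|_1\le r_0$ with $r_0$ small, they show that the sum is at least $\gamma\|u\|_4$ and that $\|\N(u)\|_1\le Cr_0a\|u\|_4$. Hence $\Xi\ge e^{\vartheta\tau}\Xi(0)$.

For a nearly spherical ellipsoid that is not a ball, $u_0=\Pi_2u_0+O(\|u_0\|_1^2)$ in $A^1$, so $\Xi(0)>0$. The bound $\|u\|_1\le r_0$ then cannot persist until extinction.

\section{Estimates for Lipschitz data}\label{S:lip}
In this section and the next we use the frame centered at the source. Thus $\Omega(t)=\rho D_u$ and $u_t=aF(u)+bK(u)$.

Fix $s=n+\frac92$. For $0<\ell\le1$ put
\[
\|f\|_{\beta;\ell}=\|f\|_\infty+\ell^\beta\|f\|_{C^\beta},\qquad\langle u\rangle_\ell=\|u\|_{\Lip}+\ell^{s-1}\|u\|_{C^s}.
\]
The first is an algebra norm up to a constant independent of $\ell$, and a derivative costs a factor $C\ell^{-1}$. The second controls $\|u\|_{s-1;\ell}$ and $\|\nabla u\|_{s-1;\ell}$.

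\begin{lemma}\label{L:lip}
There are $r,C>0$, independent of $\ell$, such that $F$ and $K$ are holomorphic on $\{\langle u\rangle_\ell<r\}$, with $\|F(u)\|_{s-3;\ell}\le C\ell^{-2}$ and $\|K(u)\|_{s-3;\ell}\le C\ell^{-1}$.
\end{lemma}
\begin{proof}
We have $\|H(u)\|_{s-2;\ell}\le C\ell^{-1}$ and $\|\Psi(\bx)\|_{s-2;\ell}\le C$. It therefore suffices to prove holomorphy of $\G(u)f$ and the bound
\begin{equation}\label{Glip}
\|\G(u)f\|_{s-3;\ell}\le C\ell^{-1}\|f\|_{s-2;\ell}.
\end{equation}
Use Section \ref{S:pull} with $v=0$ and $\tilde u(x)=\chi(|x|)u(x/|x|)$, where the smooth cutoff $\chi$ vanishes near $0$ and equals $1$ near $1$. Then $\|B\|_\infty\le Cr$ and $\|B\|_{s-1;\ell}\le C$.

Consider the Morrey norm $\sup_{x,R}\big(R^{1/2-n}\int_{B(x,R)\cap B_1}|g|^2\big)^{1/2}$. The operator $\mathcal S$ is bounded in this norm, by Campanato's estimates for the Dirichlet problem \cite[Chapter 5]{GM}. Since $|\nabla\tilde f|\le C\|f\|_{C^{3/4}}(1-|x|)^{-1/4}$, the Morrey norm of $\nabla\tilde f$ is at most $C\|f\|_{C^{3/4}}$. For small $r$ the series \eqref{neumann} converges in this norm, and Morrey's lemma gives
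\[
[\phi]_{C^{3/4}(B_1)}\le C\|f\|_{C^{3/4}}\le C\ell^{-3/4}\|f\|_{s-2;\ell}.
\]
So the oscillation of $\phi$ on each boundary neighborhood of diameter $\ell$ is at most $C\|f\|_{s-2;\ell}$. Rescale such a neighborhood to unit size. The coefficients of \eqref{pull} are then bounded in $C^{s-1}$ and close to the identity, and the boundary values are bounded in $C^{s-2}$ by $C\|f\|_{s-2;\ell}$. The local boundary Schauder estimate for strongly elliptic systems \cite{GM} gives \eqref{Glip}.

Finally, $\phi$ is holomorphic in $u$ with values in $H^1$, and bounded in $C^{s-2}$ near the boundary. By Cauchy's formula it is holomorphic with values in the latter space.
\end{proof}

\begin{proposition}\label{P:lip}
Let $0\le\mu\le\bar\mu$ on $[0,1]$, and use $\tau$ as the time variable. There are $\beta=\beta(n)>0$ and $\tau_1=\tau_1(n,\bar\mu)\in(0,\tau(1)]$ with the following property. If $\|w_0\|_{\Lip}$ is small, there is a unique solution on $(0,\tau_1]$ that tends uniformly to $w_0$ as $\tau\to0$ and satisfies
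\[
\|u\|_X:=\sup_{0<\tau\le\tau_1}\langle u(\tau)\rangle_{\tau^{1/3}}\le\beta.
\]
Moreover, $\|u\|_X\le C\|w_0\|_{\Lip}$.
\end{proposition}
\begin{proof}
Write the equation as $u_\tau=F'(0)u+f(u)$, where $f(u)=F(u)-F'(0)u+\rho^2\rho'K(u)$. Let $\|f\|_Y=\sup_\tau\tau^{2/3}\|f(\tau)\|_{s-3;\tau^{1/3}}$. For $t\le1$ we have $\rho^2\rho'\le C(\bar\mu)$. By Lemma \ref{L:lip} and Cauchy's estimates, if $\|u\|_X,\|v\|_X\le\beta\le r/4$, then
\begin{equation}\label{flip}
\|f(u)-f(v)\|_Y\le\big(C\beta+C(\bar\mu)\tau_1^{1/3}\big)\|u-v\|_X,\qquad f(0)=0 .
\end{equation}

Let $U(\tau)=e^{\tau F'(0)}$. We claim that
\begin{equation}\label{linlip}
\Big\|U(\tau)w_0+\int_0^\tau U(\tau-\tau')f(\tau')\,d\tau'\Big\|_X\le C\big(\|w_0\|_{\Lip}+\|f\|_Y\big).
\end{equation}
Let $Q_j$ be a smooth dyadic decomposition in the degree $k$. We use the following standard facts \cite{DX}. The partial sums $\sum_{i\le j}Q_i$ are uniformly bounded on $L^\infty$. A multiplier $\psi(2^{-j}k)$, with $\psi$ smooth and supported in a fixed compact subset of $(0,\infty)$, has norm at most $C\|\psi\|_{C^N}$ on $L^\infty$, where $N=N(n)$. Bernstein's inequality holds, $\|Q_jg\|_\infty\le C2^{-j}\|g\|_{\Lip}$, and $\|g\|_{C^\alpha}\approx\sup_j2^{j\alpha}\|Q_jg\|_\infty$ for non-integer $\alpha>0$. In particular, for $\tau\le1$, on $L^\infty$,
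\[
\|Q_jU(\tau)\|\le Ce^{-\gamma8^j\tau},\qquad\|Q_j(U(\tau)-1)\|\le C8^j\tau .
\]
The first bound gives the $C^s$ estimate for $U(\tau)w_0$. For the Lipschitz estimate, choose $J$ with $8^J\tau\approx1$ and write
\[
U(\tau)=\sum_{j\le J}Q_j+\sum_{j\le J}Q_j(U(\tau)-1)+\sum_{j>J}Q_jU(\tau).
\]
This shows that $U(\tau)$ is bounded on $L^\infty$, and it commutes with the $L_\alpha$.

For the integral, note that $\|Q_jf(\tau')\|_\infty\le C\|f\|_Y\,\tau'^{-2/3}\min\{1,(2^j\tau'^{1/3})^{3-s}\}$. Splitting the integral at $\tau/2$, we bound its $j$-th dyadic piece by
\[
C\|f\|_Y\,\tau^{1/3}\min\{1,(2^j\tau^{1/3})^{-s}\}.
\]
Multiplying by $2^j$ and summing gives the Lipschitz estimate. Multiplying by $2^{js}$ gives the $C^s$ estimate. This proves \eqref{linlip}.

By \eqref{flip} and \eqref{linlip}, for $\beta$ and $\tau_1$ small, Duhamel's formula defines a contraction on the continuous functions on $(0,\tau_1]\times\bbS$ with $\|u\|_X\le\beta$. Its fixed point satisfies $\|u\|_X\le C\|w_0\|_{\Lip}$ and tends uniformly to $w_0$. By interpolation it is continuous in $C^{n+4}$ for $\tau>0$, so it solves the equation classically.
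\end{proof}

\section{Energy estimates far from the sphere}\label{S:large}
We write $|w|_s^2=\sum_k(1+k)^{2s}\|\Pi_kw\|_{L^2}^2$ for the $H^s$ norm, and $(\cdot,\cdot)_s$ for its inner product. Let $\mathcal K$ be a set of real functions that is bounded in $C^k(\bbS)$ for every $k$. Constants may depend on $\mathcal K$ and on the Sobolev indices.

\subsection{Estimates of $F$ and $K$}
\begin{lemma}\label{L:sob}
Let $v\in\mathcal K$ and $s\ge n$. There is $r>0$ such that $F(v+w)$ and $K(v+w)$ are holomorphic in $w\in H^{s+3}$ and $w\in H^{s+1}\cap H^{n+2}$, respectively, for $|w|_{n+2}<r$, with
\begin{equation}\label{tame}
|F(v+w)|_s\le C(1+|w|_{s+3}),\qquad|K(v+w)|_s\le C(1+|w|_{s+1}).
\end{equation}
Moreover, for real $w$,
\begin{equation}\label{garding}
\begin{aligned}
(F'(v)w,w)_s&\le-\gamma|w|^2_{s+3/2}+C|w|_s^2,\\
(K'(v)w,w)_s&\le-\gamma|w|^2_{s+1/2}+C|w|_s^2 .
\end{aligned}
\end{equation}
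\end{lemma}
\begin{proof}
Use Section \ref{S:pull} with $\tilde w$ harmonic. By elliptic regularity, $\mathcal S$ is bounded on $H^q(D_v)$ for $q\ge0$. The space $H^{n-1/2}(D_v)$ is an algebra contained in $L^\infty$. By the Moser estimates, the $j$-th term of \eqref{neumann} is bounded in $H^{s+1/2}(D_v)$ by
\[
C(Cr)^j|f|_{s+1}+Cj(Cr)^{j-1}|w|_{s+1}|f|_n .
\]
Taking traces, $|\G(v+w)f|_s\le C(|f|_{s+1}+|w|_{s+1}|f|_n)$. The choices $f=H(v+w)$ and $f=\Psi(e^{v+w}\omega)$ are bounded in $H^n$, and they give \eqref{tame}.

The operator $\G(v)$ is a classical pseudodifferential operator of order one with positive principal symbol \cite[Chapter 7]{Ta}. When the boundary is varied by $w$ with $f$ fixed, the variation of the harmonic extension $\phi$ is harmonic, with boundary values $-w\phi_y$. So the variation of $\G(v)f$ is an operator of order one in $w$. The principal part of $F'(v)$ is therefore that of $-e^{-2v}\G(v)H'(v)$. This operator has order three and a negative principal symbol, since $H'(v)$ is a second-order elliptic operator with positive principal symbol.

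Similarly, $K(v)+1=-e^{-2v}(P_y-\nabla v\cdot\nabla_\omega P)|_{y=v}$, and the variation of $P$ is harmonic with boundary values $-P_yw$. Hence $K'(v)w=-e^{-2v}\G(v)(-P_yw)$, up to a first-order differential operator with real coefficients. The principal symbol of that operator is imaginary, and $-P_y>0$ by Hopf's lemma. G\aa rding's inequality now gives \eqref{garding}. Its constants are uniform because $\mathcal K$ is precompact in $C^\infty$ and the operators depend continuously on $v$.
\end{proof}

\subsection{Comparison with an approximate solution}
\begin{lemma}\label{L:pert}
Let $m\ge2n+5$. There are $r,C>0$ with the following property. Let $a,b\ge0$ be any integrable functions on $[0,T]$, and let $v:[0,T]\to\mathcal K$ be absolutely continuous in $H^{m+1}$. Suppose that
\[
\delta:=\exp\Big(C\int_0^T(a+b)\Big)\int_0^T|aF(v)+bK(v)-v_t|_{m+1}\,dt\le r .
\]
Then $u_t=aF(u)+bK(u)$, $u(0)=v(0)$, has a unique solution in $C([0,T];H^m)$, and $|u-v|_m\le\delta$.
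\end{lemma}
\begin{proof}
Put $q=m+1$. By \eqref{tame} and \eqref{cauchy},
\begin{align*}
|F(v+w)-F(v)-F'(v)w|_{q-3/2}&\le C|w|_{n+2}|w|_{q+3/2},\\
|K(v+w)-K(v)-K'(v)w|_{q-1/2}&\le C|w|_{n+2}|w|_{q+1/2}.
\end{align*}
Let $w^N$ solve the finite-dimensional system
\[
w^N_t=\sum_{k\le N}\Pi_k\big(aF(v+w^N)+bK(v+w^N)-v_t\big),\qquad w^N(0)=0.
\]
While $|w^N|_q\le2r$, the two remainders are absorbed by \eqref{garding}, and
\[
\tfrac12\frac d{dt}|w^N|_q^2\le C(a+b)|w^N|_q^2+|aF(v)+bK(v)-v_t|_q\,|w^N|_q .
\]
Hence $|w^N|_q\le\delta$ on $[0,T]$. The equation bounds $|w^N_t|_{m-2}$ by a fixed integrable function. A subsequence therefore converges in $C([0,T];H^m)$, and its limit $w$ gives the solution $u=v+w$.

For uniqueness, let $h$ be the difference between $u$ and another solution, on an interval where both lie within $2r$ of $v$ in $H^m$. For $|w|_m\le2r$, Lemma \ref{L:sob} and Cauchy's estimate give
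\begin{align*}
|(F'(v+w)-F'(v))h|_{m-9/2}&\le Cr|h|_{m-3/2},\\
|(K'(v+w)-K'(v))h|_{m-7/2}&\le Cr|h|_{m-5/2}.
\end{align*}
By \eqref{garding} with $s=m-3$, we get $\frac d{dt}|h|^2_{m-3}\le C(a+b)|h|^2_{m-3}$. A continuity argument gives $h=0$.
\end{proof}

\subsection{The flow without surface tension}
The next proposition assembles known arguments in the form that we need. For the planar result see \cite{GPV}, for the maximum principle for the slope see \cite{Li}, and for the use of the obstacle problem see \cite{AK}.

We rely on the regularity theorem for the obstacle problem \cite{Ca,KN,DS}, in the following form. Suppose that $U\ge0$ and $\Delta U=\chi_{\{U>0\}}$ in $B(x_0,r_0)$, with $x_0\in\partial\{U>0\}$. Suppose also that $\{U=0\}$ contains a cone with vertex $x_0$, height $r_0/2$ and opening $\gamma_0$. Then, for each $k$, the free boundary in $B(x_0,r_1)$ is a graph of $C^k$ norm at most $C_k$, where $r_1$ and $C_k$ depend only on $n,r_0,\gamma_0,k$.

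\begin{proposition}\label{P:zst}
For every real $w_0\in C^\infty(\bbS)$, the problem $\bar u_t=K(\bar u)$, $\bar u(0)=w_0$, has a global smooth solution. For every $k$ it is bounded in $C^k$ and tends to zero in $C^k$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{L:pert} with $a=0$, $b=1$ and $v\equiv w_0$. For each $m$ this gives a unique local solution in $H^m$, and its existence time is uniform for data in a bounded subset of $C^\infty$. Let $[0,T)$ be the maximal interval of existence for $m=2n+5$.

\emph{Step 1: Lipschitz bounds.} We have $K(u)+1=e^{-u}W|\nabla P|>0$. By scaling, $K(u+l)+1=e^{-nl}(K(u)+1)$ for constants $l$. If $u\le v$ with equality at $\omega_0$, then $K(u)(\omega_0)\le K(v)(\omega_0)$, by monotonicity of the Green function. It follows that $K(u)\le K(v)$ at a nonnegative maximum of $u-v$. So $\max(u-v)_+$ is nonincreasing for any two solutions.

Comparison with the solutions $\frac1n\log(1+le^{-nt})$, $l>-1$, gives $\|\bar u\|_\infty\le Ce^{-nt}$. Comparison of $\bar u$ with its rotations gives $\|\nabla\bar u\|_\infty\le\|\nabla w_0\|_\infty$.

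\emph{Step 2: higher derivatives.} The domains $\Omega(t)=e^tD_{\bar u(t)}$ increase strictly. They solve \eqref{HS} with $p=0$ on $\Gamma(t)$ and $\mu=|\bbS|e^{nt}$. Extend $p$ by zero and let $U=\int_0^tp\,dt'$. For every test function $\varphi$,
\[
\frac d{dt}\int_{\Omega(t)}\varphi=\int p\,\Delta\varphi+\mu\varphi(0).
\]
Hence $\{U>0\}=\Omega(t)$, and $\Delta U=\chi_{\Omega(t)}$ outside $\overline{\Omega(0)}$. The function $e^{-2t}U(e^tx)$ thus solves the obstacle problem outside the closure of $e^{-t}\Omega(0)$, with positivity set $D_{\bar u(t)}$.

Fix $t_0\in(0,T)$. For $t\ge t_0$ we have $t+\bar u(t)-w_0\ge\min(t_0+\bar u(t_0)-w_0)>0$. Together with Step 1, this keeps $\partial D_{\bar u(t)}$ at a uniform distance from $e^{-t}\Omega(0)$. Step 1 also provides uniform exterior cones. By the regularity theorem, $\bar u$ is bounded in every $C^k$ on $[t_0,T)$.

The uniform local existence time now gives $T=\infty$. For each $m$, the local solution in $H^m$ supplies the bound near $t=0$. The decay in $C^k$ follows from Step 1 by interpolation.
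\end{proof}

\section{The stability of the flow}\label{S:final}
\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T5}]
We check \eqref{basic} in each case, after adjusting $\epsilon$. In Theorem \ref{T1} we have $0\le b\le\lambda$ and $|c|\le\epsilon$. In Theorem \ref{T5}(1) we have $0\le b|c|\le\mu\rho^{-2n-1}/|\bbS|\le C\epsilon\lambda$. In Theorem \ref{T5}(2) we have $c=0$ and $b\ge-\theta a$. Proposition \ref{P:decay} and \eqref{slaved} give existence, uniqueness and decay in all three cases. In the last case, $\int\lambda\ge\gamma\int(a+|b|)$ diverges if $T=\infty$ or $\rho\to0$, so $E\to0$. Theorem \ref{T2} was proved in Section \ref{S:lead}, and Theorem \ref{T5}(3) in Section \ref{S:unstable}.
\end{proof}

\begin{lemma}\label{L:restart}
There is $\epsilon_*=\epsilon_*(n)>0$ with the following property. Let $\mu\ge0$, and let $\Omega(t)=\rho D_{w(t)}$ be a solution on $[t_1,t_2]$, $t_2>t_1$, with $w$ continuous in $C^{n+4}$. If $\|w(t_1)\|_{C^{n+4}}\le\epsilon_*$, then the solution has a unique global continuation in this class. It is stable from time $t_1$, and it is continuous in every $C^k$ for $t>t_1$.
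\end{lemma}
\begin{proof}
If $w$ is small in $C^{n+4}$, then the center of mass of $D_w$ is $O(\|w\|_\infty)$. By the implicit function theorem, $D_w$ is a radial graph about this point. The new graph function is $O(\|w\|_{C^{n+4}})$ in $C^{n+4}\subset A^4$ and depends continuously on $w$. The same argument passes from the center of mass back to the origin. So Theorem \ref{T1} applies after the rescaling \eqref{scaling}, and its uniqueness statement identifies its solution with any continuation in the given class. Continuity in $C^k$ follows from continuity in $A^1$ and the analytic bound of Lemma \ref{L:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
At the time $t_1$ with $\tau(t_1)=\tau_1/2$, the solution of Proposition \ref{P:lip} has $C^{n+4}$ norm at most $C\tau_1^{-(s-1)/3}\|w_0\|_{\Lip}$. This is at most $\epsilon_*$ when $\epsilon$ is small, and Lemma \ref{L:restart} applies.
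\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\bar u$ be given by Proposition \ref{P:zst}, and let $\mathcal K=\{\bar u(t):t\ge0\}$. Take $m=2n+5$, so that $H^m\subset C^{n+4}$. Choose $R>1$ with $\|\bar u(\log R)\|_{C^{n+4}}\le\epsilon_*/2$.

Suppose that $\rho(t_*)\ge R$, where $t_*\le1/2$ is still to be chosen. Let $t_1\le t_*$ be the first time at which $\rho=R$, and choose $t_2\in(t_1,2t_*]$ with $\rho(t_2)\le2R$. The function $v(t)=\bar u(\log\rho(t))$ satisfies $v_t=bK(v)$. Since $a\le1$, the number $\delta$ of Lemma \ref{L:pert} on $[0,t_2]$ satisfies
\[
\delta\le\exp\big(C(1+\log2R)\big)\int_0^{t_2}a\,|F(v)|_{m+1}\,dt\le C(\Omega_0)\,t_* .
\]
For $t_*$ small, depending only on $\Omega_0$, there is therefore a unique solution on $[0,t_2]$ in $C([0,t_2];H^m)$. Its $C^{n+4}$ norm at time $t_1$ is at most $\epsilon_*$. Lemma \ref{L:restart} completes the proof.
\end{proof}

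\end{document}
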